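\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp stability below the Andr\'asfai--Erd\H{o}s--S\'os threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andr\'asfai, Erd\H{o}s and S\'os showed that a $K_{r+1}$-free graph of minimum
degree above $(1-\frac{3}{3r-1})n$ is $r$-partite. Alon and Sudakov, and then
Allen, extended this to general forbidden graphs. We prove a sharp theorem on
the other side of the threshold.

For all $n$ and $r\geq2$, every $n$-vertex $K_{r+1}$-free graph of minimum degree
$n-x$ can be made $r$-partite by deleting at most
\[\frac{x(rx-n)}{3}\]
edges, and we find all graphs for which this many are needed. The bound is
attained at minimum degree $(1-\frac{3}{3r-j})n$ for every integer
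$0\leq j\leq r/2$. These degrees reach far below the chromatic threshold when $r$
is large. The same bound holds, with an error term $O(n^{2-\rho})$, for every
forbidden graph of chromatic number $r+1$. The proofs are elementary and do not
use the Regularity Lemma.
\end{abstract}

\section{Introduction}

We write $D_r(G)$ for the least number of edges whose deletion makes the graph
$G$ $r$-partite. The blow-up $F(s)$ is obtained from $F$ by replacing vertices
with independent sets of size $s$ and edges with complete bipartite graphs. The
\emph{join} of a collection of disjoint graphs is formed by adding all edges
between different members. The neighbourhood of a vertex $v$ is $\Gamma(v)$.
Throughout, $r\geq2$.

By Tur\'an's theorem, an $n$-vertex $K_{r+1}$-free graph has minimum degree at
most $(1-\frac1r)n$. Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} described the
graphs which come close to this.

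\begin{theorem}\label{AES}
If $G$ is an $n$-vertex $K_{r+1}$-free graph with
$\delta(G)>\left(1-\frac{3}{3r-1}\right)n$, then $D_r(G)=0$.
\end{theorem}

Alon and Sudakov~\cite{AS} proved an approximate version for every forbidden
graph. Allen~\cite{Allen} removed the Regularity Lemma from their proof and
expressed the order of the error as a Zarankiewicz function. His result implies
the following.

\begin{theorem}\label{Allen}
Let $H$ have chromatic number $r+1$, and suppose it has a proper
$(r+1)$-colouring with a class of size $t$. There is $C$ such that, for every
$\eps>0$ and all large $n$, every $n$-vertex $H$-free graph $G$ with
$\delta(G)\geq\left(1-\frac{3}{3r-1}+\eps\right)n$ has $D_r(G)\leq Cn^{2-1/t}$.
\end{theorem}

Illingworth~\cite{Ill} studied how far the threshold can be lowered for a given
$H$; see also Xue~\cite{Xue}. These results concern the degrees at which
$D_r(G)$ must be $o(n^2)$. For cliques, those degrees form an interval of length
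only $\frac{n}{r(3r-1)}$. Our subject is the underlying question: how far from
$r$-partite can a $K_{r+1}$-free graph of given minimum degree be?

Just below the threshold there is still a structure theory. Building on work of
Brandt and Thomass\'e~\cite{BT}, Goddard and Lyle~\cite{GL} and
Nikiforov~\cite{Nik} described the $K_{r+1}$-free graphs of minimum degree above
$(1-\frac{2}{2r-1})n$. This is the \emph{chromatic threshold}: for any smaller
constant, the chromatic number of the graphs in question is unbounded.

The analogous problem for a given number of edges was solved by Erd\H{o}s,
Gy\H{o}ri and Simonovits~\cite{EGS} for triangle-free graphs with at least $n^2/5$
edges. For general $r$, and densities very near that of the Tur\'an graph, it was
solved asymptotically by Balogh, Clemen, Lavrov, Lidick\'y and
Pfender~\cite{BCLLP} and exactly by Kor\'andi, Roberts and Scott~\cite{KRS}. The
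extremal graphs in these papers are built from a single blown-up pentagon. At all
densities we have the following theorem of F\"uredi~\cite{Fur}, whose constant was
improved for small $r$ in~\cite{HLMNV}.

\begin{theorem}\label{Fur}
If $G$ is an $n$-vertex $K_{r+1}$-free graph, then
$D_r(G)\leq\left(1-\frac1r\right)\frac{n^2}{2}-e(G)$.
\end{theorem}

For integers $0\leq j\leq r/2$ and $s\geq1$, let $P_{r,j}(s)$ be the join of $j$
copies of $C_5(s)$ and $r-2j$ independent sets of size $3s$. This graph has
$n=(3r-j)s$ vertices, is regular of degree $n-3s$, and has clique number $r$. For
$j=0$ it is a Tur\'an graph, and for $j=1$ it is the extremal graph for
Theorem~\ref{AES}. Our main theorem shows that every graph in this sequence is
extremal.

\begin{theorem}\label{main}
Let $G$ be an $n$-vertex $K_{r+1}$-free graph with $\delta(G)\geq n-x$. Then
\[D_r(G)\leq\frac{x(rx-n)}{3}~.\]
Equality holds if and only if $G$ is $K_r(x)$, or $P_{r,j}(x/3)$ for some
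$1\leq j\leq r/2$.
\end{theorem}

Equivalently, for real $0\leq j\leq 3r-3$,
\begin{equation}\label{jform}
\delta(G)\geq\left(1-\frac{3}{3r-j}\right)n\qquad\text{implies}\qquad
D_r(G)\leq\frac{jn^2}{(3r-j)^2}~.
\end{equation}
In this notation Theorem~\ref{AES} covers $j<1$, and the chromatic threshold is at
$j=3/2$. Theorem~\ref{main} is exact at every integer $j\leq r/2$. Since $j=r/2$
corresponds to minimum degree $(1-\frac{6}{5r})n$, these degrees are spread over an
interval of length of order $n/r$, rather than $n/r^2$. For comparison,
Theorem~\ref{Fur} gives $D_r(G)\leq\frac{n}{2r}(rx-n)$, which in this interval
exceeds our bound by a factor between $5/4$ and $3/2$.

We also obtain the counterpart of Theorem~\ref{Allen} below its threshold.

\begin{theorem}\label{general}
For every graph $H$ of chromatic number $r+1$ there are $C,\rho>0$ with the
following property. If $G$ is an $n$-vertex $H$-free graph with
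$\delta(G)\geq n-x$, where $x\leq n$, then
\[D_r(G)\leq\frac{x(rx-n)}{3}+Cn^{2-\rho}~.\]
\end{theorem}

We now check that these bounds are tight. Suppose that deleting a set $E$ of
edges makes $P_{r,j}(s)$ $r$-partite. Choose, independently, one uniformly random
vertex from each of its $5j+(r-2j)$ classes. The chosen vertices induce a graph of
chromatic number $r+j$, so they span at least $j$ edges of $E$. Any given edge is
spanned with probability at most $s^{-2}$. Hence $|E|\geq js^2$, which equals
$x(rx-n)/3$ for $x=3s$.

For the intermediate degrees, take any integers $n,s$ with $5rs/2\leq n\leq3rs$,
and put $x=3s$ and $j=\lfloor 3r-n/s\rfloor$. Then $P_{r,j}(s)$ has at least $n$
and fewer than $n+s$ vertices. If it has more than $n$, then $j<r/2$, and we remove
the surplus from a class of size $3s$. The resulting graph $G$ has
$\delta(G)\geq n-x$, and all its classes have size at least $s$. The same argument
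gives
\begin{equation}\label{gap}
D_r(G)\geq js^2>\frac{x(rx-n)}{3}-\frac{x^2}{9}~.
\end{equation}
So for these parameters Theorem~\ref{main} is within $x^2/9$ of the truth, and it
is asymptotically sharp whenever $j\to\infty$. These examples also apply to
Theorem~\ref{general} for every $H$ which is not contained in any $P_{r,j}(s)$. In
particular they apply whenever $H$ contains $K_{r+1}$.

To prove Theorem~\ref{main} we colour $G$ using a uniformly random maximum clique.
The difficult vertices are those which miss exactly two vertices of the clique.
We treat them by conditioning on the rest of the clique, which leaves a
triangle-free graph. The passage to these links is in the spirit of Garland's
method~\cite{Gar}. It reduces the theorem, for all $r$ at once, to one inequality
in five variables.

\section{Colouring from a maximum clique}\label{sec:colour}

In this section and the next, $G$ is an $n$-vertex graph with clique number $k$
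and $\delta(G)\geq n-x$. Let $M(v)=V(G)\setminus\Gamma(v)$, so that $v\in M(v)$.
We measure vertex sets by $\mu(U)=|U|/x$. The degree condition says that
$\mu(M(v))\leq1$ for every $v$.

Let $K$ be a clique with $k$ vertices. For $w\in V(G)$, put
\[S(w)=\{u\in K: w\in M(u)\}~.\]
This set is not empty, because $K$ is maximal. For $u\in K$ let
$A_u=\{w:S(w)=\{u\}\}$, and let $R=\{w:|S(w)|\geq2\}$. Each $A_u$ contains $u$. It
is independent, since an edge in $A_u$ would extend $K\setminus\{u\}$ to a clique
with $k+1$ vertices. Double counting gives
\begin{equation}\label{budget}
\sum_{w\in R}\big(|S(w)|-1\big)=\sum_{u\in K}|M(u)|-n\leq kx-n~.
\end{equation}

For $w\in R$ and $u\in S(w)$, define
\[p_u(w)=\mu\big(\Gamma(w)\cap A_u\big)~,\qquad
t_u(w)=\mu\big(\Gamma(w)\cap M(u)\cap R\big)~.\]
The \emph{cost} of $w$ is
\[c_K(w)=\min_{\phi}\sum_{u\in S(w)}
\Big(\phi_u\,p_u(w)+\tfrac12\phi_u^2\,t_u(w)\Big)~,\]
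where $\phi$ ranges over the probability distributions on $S(w)$.

\begin{lemma}\label{colour}
We have $D_k(G)\leq x\sum_{w\in R}c_K(w)$.
\end{lemma}

\begin{proof}
Use the vertices of $K$ as colours, and give colour $u$ to all of $A_u$. Colour
each $w\in R$ independently, according to a distribution $\phi(w)$ attaining its
cost. The expected number of monochromatic edges with exactly one end in $R$ is
$x\sum_{w\in R}\sum_{u\in S(w)}\phi_u(w)p_u(w)$. An edge $ww'$ inside $R$ is
monochromatic with probability
\[\sum_{u\in S(w)\cap S(w')}\phi_u(w)\phi_u(w')\leq
\sum_{u\in S(w)\cap S(w')}\frac{\phi_u(w)^2+\phi_u(w')^2}{2}~.\]
Summed over these edges, the right hand side is
$\frac x2\sum_{w\in R}\sum_{u\in S(w)}\phi_u(w)^2t_u(w)$. No other edge is
monochromatic.
\end{proof}

In view of~\eqref{budget}, we want $c_K(w)$ to be at most $(|S(w)|-1)/3$ on
average. We write $p_u$ and $t_u$ when $w$ is clear. The two sets they measure are
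disjoint subsets of $M(u)\setminus\{u\}$, so $p_u+t_u<1$. Putting weight $1/2$ on
each of two distinct vertices $u,v\in S(w)$ therefore gives
\begin{equation}\label{half}
c_K(w)\leq\frac14+\frac38(p_u+p_v)~.
\end{equation}
This is enough when $w$ misses three or more vertices of $K$. The last step of the
next proof is Graver's argument for finding a triangle in a tripartite graph
(see~\cite{BES}).

\begin{lemma}\label{three}
If $|S(w)|\geq3$, then $c_K(w)<(|S(w)|-1)/3$.
\end{lemma}

\begin{proof}
By~\eqref{half} we have $c_K(w)<1$, which suffices if $|S(w)|\geq4$. Suppose that
$S(w)=\{u_1,u_2,u_3\}$, and put $B_i=\Gamma(w)\cap A_{u_i}$ and $p_i=\mu(B_i)$. If
two of the $p_i$ have sum at most $1$, then~\eqref{half} gives
$c_K(w)\leq5/8<2/3$. We assume that any two have sum greater than $1$, and derive a
contradiction.

The sets $B_i$ are independent. Their union contains no triangle, since a triangle
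together with $w$ and $K\setminus S(w)$ would be a clique with $k+1$ vertices. The
neighbours in $B_1\cup B_2\cup B_3$ of any vertex have measure at least
$p_1+p_2+p_3-1>0$.

Let $d$ be the largest value of $\mu(\Gamma(v)\cap B_i)$ over all $i$ and all
$v\in B_1\cup B_2\cup B_3$. We may suppose that it is attained with $v\in B_1$ and
$i=2$. Since $\mu(\Gamma(v)\cap B_3)\geq p_1+p_3-1>0$, the vertex $v$ has a
neighbour $z\in B_3$. This vertex has no neighbour in $\Gamma(v)\cap B_2$, so
\[\mu(\Gamma(z)\cap B_1)\geq(p_1+p_2+p_3-1)-(p_2-d)>d~,\]
contrary to the choice of $d$.
\end{proof}

When $|S(w)|=2$ the cost can exceed $1/3$, and we shall have to average over $K$.
The following inequality bounds the excess by a quantity $T$, which will cancel
when summed with suitable weights around a five-cycle.

\begin{lemma}\label{ineq}
Let $p,q,a,b,y>0$ satisfy $q+a\leq1$ and $p+b\leq1$. Suppose that $z=1-p-y-a$ and
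$z'=1-q-y-b$ are non-negative. Put
\[T=p^2+q^2-pb-qa+\tfrac12\big(pa+qb-(p+q)y\big)\]
and $\phi=\frac12(1+q+a-p-b)$. Then $0\leq\phi\leq1$ and
\begin{equation}\label{five}
\phi p+(1-\phi)q+\tfrac12\phi^2z+\tfrac12(1-\phi)^2z'\leq\tfrac13+T~.
\end{equation}
If equality holds, then $p=q=1/3$.
\end{lemma}

\begin{proof}
The bounds on $\phi$ are immediate from the hypotheses. Set
\[m=\frac{p+q}{2}~,\quad\alpha=\frac{q-p}{2}~,\quad\beta=\frac{a-b}{2}~,\quad
g=m+y+\frac{a+b}{2}~,\]
and let $\eta=\alpha+\beta$. Then $\phi=\frac12+\eta$, $z+z'=2(1-g)$ and
$z-z'=2(\alpha-\beta)$. We have $0<g\leq1$ and
$|\eta|\leq|\alpha|+|\beta|\leq g$.

The left hand side of~\eqref{five} equals
\[m-2\alpha\eta+(1-g)\big(\tfrac14+\eta^2\big)+\eta(\alpha-\beta)
=m+\frac{1-g}{4}-g\eta^2~,\]
while $T=3m^2-gm+2\alpha^2-3\alpha\beta$. Completing squares, we find that the
right hand side of~\eqref{five} exceeds the left by
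\[3\Big(m-\frac{1+g}{6}\Big)^2+\frac{(7\alpha-3\beta)^2}{20}
+\frac{g(1-g)}{12}+\Big(g-\frac{9}{20}\Big)\eta^2~.\]
If $g<9/20$, then the sum of the last two terms is at least
\[\frac{g(1-g)}{12}+\Big(g-\frac{9}{20}\Big)g^2
=g\left(\Big(g-\frac{4}{15}\Big)^2+\frac{11}{900}\right)>0~.\]
If $g\geq9/20$, then all four terms are non-negative. They all vanish only if
$g=1$, $m=1/3$ and $\alpha+\beta=7\alpha-3\beta=0$, in which case $p=q=1/3$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $Q$ be a clique with $k-2$ vertices, and let $L$ be the graph induced on its
common neighbourhood. (If $k=2$, then $L=G$.) The graph $L$ is triangle-free. A
\emph{triple} $(uv,w)$ of $L$ consists of an unordered edge $uv$ of $L$ and a vertex
$w$ of $L$ adjacent to neither $u$ nor $v$. Its cost is $c_K(w)$, where
$K=Q\cup\{u,v\}$. For this clique, $S(w)=\{u,v\}$. Conversely, every pair $(K,w)$
with $|S(w)|=2$ arises from exactly one $Q$ and one triple.

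For vertices $v,v'$ of $L$, let $N(v,v')$ be their set of common neighbours in $L$.
For a triple $(uv,w)$ we have $A_u=\Gamma(v)\cap V(L)$, and similarly for $A_v$.
Hence
\begin{equation}\label{pu}
p_u=\mu\big(N(v,w)\big)\qquad\text{and}\qquad p_v=\mu\big(N(u,w)\big)~.
\end{equation}

Given a five-cycle $v_0v_1v_2v_3v_4$ in $L$, with indices taken modulo $5$, its
\emph{classes} are the sets $Y_i=N(v_{i-1},v_{i+1})$. We have $v_i\in Y_i$. As $L$
is triangle-free, the only neighbours on the cycle of a vertex of $Y_i$ are
$v_{i-1}$ and $v_{i+1}$. Thus the five classes are disjoint, and
\begin{equation}\label{classes}
Y_{i-2}\cup Y_i\cup Y_{i+2}\subseteq M(v_i)\qquad\text{for each }i~.
\end{equation}

\begin{lemma}\label{link}
The sum of $c_K(w)-\frac13$ over all triples of $L$ is at most zero. If it is zero,
then the vertices of each triple lie on a common five-cycle of $L$, and each class
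of each five-cycle of $L$ has exactly $x/3$ vertices.
\end{lemma}

\begin{proof}
Say that a triple has type $0$, $1$ or $2$ according to how many of the two numbers
in~\eqref{pu} are positive. We consider each type separately.

\medskip\noindent\emph{Type 0.} By~\eqref{half}, each such triple has cost at most
$1/4$.

\medskip\noindent\emph{Type 1.} Call a path $vuzw$ in $L$ \emph{open} if $v$ and $w$
are non-adjacent and $N(v,w)=\emptyset$. We identify a path with its reverse. An
open path gives two triples of type 1, namely $(uv,w)$ and $(zw,v)$. Let their
costs be $c$ and $c'$, and put
\[q=\mu\big(N(u,w)\big)>0~,\qquad q'=\mu\big(N(z,v)\big)>0~.\]
Every triple of type 1 is given by some open path. The triple $(uv,w)$ is given by
exactly $xq$ of them, and $(zw,v)$ by exactly $xq'$. So the total contribution of
type 1 is the sum, over all open paths, of
\begin{equation}\label{open}
\frac{c-\frac13}{xq}+\frac{c'-\frac13}{xq'}
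=\frac{q'c+qc'-\frac13(q+q')}{xqq'}~.
\end{equation}

For the triple $(uv,w)$ we have $p_u=0$, $p_v=q$ and $t_v\leq1-q$. Since $A_u$
contains $N(z,v)$, we also have $t_u\leq1-\mu(A_u)\leq1-q'$. Taking $\phi_u=3/4$
and $\phi_v=1/4$ gives
\[c\leq\frac q4+\frac{9(1-q')}{32}+\frac{1-q}{32}=\frac{5}{16}+\frac{7q-9q'}{32}~.\]
By symmetry the same bound holds for $c'$, with $q$ and $q'$ exchanged. Therefore
\[q'c+qc'\leq\frac{5}{16}(q+q')+\frac{14qq'-9q^2-9q'^2}{32}<\frac{q+q'}{3}~,\]
and every term~\eqref{open} is negative.

\medskip\noindent\emph{Type 2.} A five-cycle $v_0\ldots v_4$ of $L$ gives five
triples of type 2, namely $(v_{i+2}v_{i-2},v_i)$ for each $i$. Let $c_i$ be the
cost of the $i$th, and let $y_i=\mu(Y_i)>0$. A triple $(uv,w)$ of type 2 is given by
exactly $x^2p_up_v$ five-cycles, one for each choice of a vertex in $N(v,w)$ and a
vertex in $N(u,w)$.

Consider the $i$th triple, with $w=v_i$, $u=v_{i+2}$ and $v=v_{i-2}$.
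By~\eqref{pu}, $p_u=y_{i-1}$ and $p_v=y_{i+1}$. So the total contribution of type 2
is the sum, over all five-cycles, of
\begin{equation}\label{cycle}
\frac{1}{x^2}\sum_{i}\frac{c_i-\frac13}{y_{i-1}y_{i+1}}~.
\end{equation}

By~\eqref{classes}, $M(u)$ contains $Y_{i-1}$, $Y_i$ and $Y_{i+2}$. The first of
these sets lies in $A_u$, and the other two lie in $M(w)$. So none of them meets
$\Gamma(w)\cap R$. With the symmetric statement for $v$, this gives
\[0\leq t_u\leq1-y_{i-1}-y_i-y_{i+2}~,\qquad 0\leq t_v\leq1-y_{i+1}-y_i-y_{i-2}~.\]
Applying~\eqref{classes} to $v_{i-1}$ and $v_{i+1}$ also gives
$y_{i+1}+y_{i+2}\leq1$ and $y_{i-1}+y_{i-2}\leq1$. We may therefore use
Lemma~\ref{ineq} with
\[(p,q,a,b,y)=(y_{i-1},y_{i+1},y_{i+2},y_{i-2},y_i)~.\]
Taking $\phi_u=\phi$ and $\phi_v=1-\phi$, we obtain $c_i-\frac13\leq T_i$, where
$T_i$ is the corresponding value of $T$. Now
\[\frac{T}{pq}=\frac{p-b+\frac12(a-y)}{q}-\frac{a-q+\frac12(y-b)}{p}~.\]
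In other words,
\[\frac{T_i}{y_{i-1}y_{i+1}}=h_{i+1}-h_{i-1}~,\quad\text{where}\quad
h_\ell=\frac{y_{\ell-2}-y_{\ell+2}+\frac12(y_{\ell+1}-y_{\ell-1})}{y_\ell}~.\]
These five differences sum to zero, so~\eqref{cycle} is at most zero. If it equals
zero, then equality holds in all five applications of Lemma~\ref{ineq}, and every
$y_i$ is $1/3$.

\medskip
This proves the inequality. Equality requires that there be no triples of type 0
or 1, and that~\eqref{cycle} vanish for every five-cycle. This gives the second
assertion.
\end{proof}

\begin{corollary}\label{average}
Let $K$ be chosen uniformly at random from the cliques of $G$ with $k$ vertices.
Then
\[\mathbb{E}\sum_{w\in R}c_K(w)\leq
\frac13\,\mathbb{E}\Big(\sum_{u\in K}|M(u)|-n\Big)\leq\frac{kx-n}{3}~.\]
\end{corollary}

\begin{proof}
Sum $c_K(w)-(|S(w)|-1)/3$ over all $K$ and all $w\in R$. By Lemma~\ref{three}, each
term with $|S(w)|\geq3$ is negative. Group the terms with $|S(w)|=2$ according to
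$Q=K\setminus S(w)$. By Lemma~\ref{link}, each group has sum at most zero. The
result now follows from~\eqref{budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k\leq r$ be the clique number of $G$. By Lemma~\ref{colour} and
Corollary~\ref{average},
\[D_r(G)\leq D_k(G)\leq x\,\mathbb{E}\sum_{w\in R}c_K(w)
\leq\frac{x(kx-n)}{3}\leq\frac{x(rx-n)}{3}~.\]
For $K_r(x)$ both sides are zero, and we saw in the introduction that
$P_{r,j}(x/3)$ attains the bound.

Suppose now that $G$ attains the bound. Then $k=r$, and both inequalities in
Corollary~\ref{average} are equalities. So for every maximum clique $K$ we have
$|M(u)|=x$ for all $u\in K$, and $|S(w)|=2$ for all $w\in R$. Moreover, equality
holds in Lemma~\ref{link} for every $Q$.

Fix $K$, and consider any $w\in R$. Let $Q=K\setminus S(w)$. By Lemma~\ref{link},
$w$ lies on a five-cycle $v_0\ldots v_4$ of the corresponding graph $L$, whose
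classes $Y_i$ all have $x/3$ vertices. Replacing $v_i$ by any $z\in Y_i$ gives a
five-cycle with the same classes $Y_{i-2}$, $Y_i$ and $Y_{i+2}$, since their
definitions do not involve $v_i$. By~\eqref{classes} and the bound $|M(z)|\leq x$,
\[M(z)=Y_{i-2}\cup Y_i\cup Y_{i+2}\qquad\text{for every }z\in Y_i~.\]
Thus the component of the complement of $G$ which contains $w$ has vertex set
$Y_0\cup\ldots\cup Y_4$, and this set induces $C_5(x/3)$ in $G$.

Now take a component of the complement which does not meet $R$. It contains some
$u\in K$, because the sets $M(u)$ with $u\in K$ cover $V(G)$. Then $M(u)=A_u$ is an
independent set of size $x$. Each of its vertices $z$ has $M(z)\supseteq A_u$, and
hence $M(z)=A_u$. So the component is $A_u$.

It follows that $G$ is the join of some number $j$ of copies of $C_5(x/3)$ and some
independent sets of size $x$. As $G$ has clique number $r$, there are $r-2j$ of the
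latter.
\end{proof}

\section{Proof of Theorem~\ref{general}}

We apply Corollary~\ref{average} to a random sample of the vertices, as is common
in property testing~\cite{GGR}. The colouring of Section~\ref{sec:colour} is
specified by at most $r$ vertices, so a union bound carries it back to the whole
graph.

\begin{proof}[Proof of Theorem~\ref{general}]
Implicit constants depend only on $H$, and we may assume that $n$ is large. Let
$h=v(H)$, so that $G$ does not contain $K_{r+1}(h)$. By a theorem of
Erd\H{o}s~\cite{Erd}, an $n$-vertex $(r+1)$-uniform hypergraph which contains no
complete $(r+1)$-partite hypergraph with parts of size $h$ has
$O(n^{r+1-1/h^r})$ edges. Hence $G$ has $O(n^{r+1-1/h^r})$ copies of $K_{r+1}$.

Let $K=(u_1,\ldots,u_k)$ be any list of vertices of $G$, with $1\leq k\leq r$. As
before, put $S(w)=\{i:w\in M(u_i)\}$, $A_i=\{w:S(w)=\{i\}\}$ and
$R=\{w:|S(w)|\geq2\}$. For a probability measure $\nu$ on $V(G)$, define
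$f_K^\nu:V(G)\to[0,1]$ as follows. If $S(w)=\emptyset$, let $f_K^\nu(w)=1$. If
$w\in A_i$, let $f_K^\nu(w)=\nu(\Gamma(w)\cap A_i)$. If $w\in R$, let
\[f_K^\nu(w)=\min_\phi\sum_{i\in S(w)}\Big(\phi_i\,\nu\big(\Gamma(w)\cap A_i\big)
+\tfrac12\phi_i^2\,\nu\big(\Gamma(w)\cap M(u_i)\cap R\big)\Big)~,\]
where $\phi$ ranges over the probability distributions on $S(w)$.

Let $\lambda$ be the uniform measure on $V(G)$. Colour $G$ as in
Lemma~\ref{colour}, giving an arbitrary colour to vertices with $S(w)=\emptyset$.
The first two cases of the definition account for the edges at those vertices and
the edges inside the sets $A_i$. So for every $K$,
\begin{equation}\label{anyK}
D_r(G)\leq n^2\int f_K^\lambda\,d\lambda~.
\end{equation}

Put $m=\lfloor n^{1/((r+2)h^r)}\rfloor$ and $\eps=m^{-1/3}$. Choose vertices
$z_1,\ldots,z_m$ independently and uniformly at random, and let $\nu$ be their
empirical measure. Let $G'$ be the graph on $\{1,\ldots,m\}$ in which $\ell$ and
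$\ell'$ are adjacent when $z_\ell z_{\ell'}\in E(G)$. The expected number of copies
of $K_{r+1}$ in $G'$ is $O(m^{r+1}n^{-1/h^r})=o(1)$.

For each list $K$ of at most $r$ sample points, each $\ell$ and each $i$, consider
the function $f_K^\lambda$ and the indicator functions of the sets
\[M(z_\ell)~,\qquad\Gamma(z_\ell)\cap A_i~,\qquad\Gamma(z_\ell)\cap M(u_i)\cap R~.\]
There are $O(m^{r+1})$ of these functions. Each takes values in $[0,1]$ and is
determined by at most $r+1$ of the sample points. Conditioning on those points and
applying Hoeffding's inequality, we see that its integrals with respect to $\lambda$
and $\nu$ differ by more than $\eps$ with probability at most $2e^{-\eps^2m}$. We
can therefore fix a sample for which $G'$ is $K_{r+1}$-free and all these
differences are at most $\eps$.

Let $\xi=x/n+\eps$. Then $\delta(G')\geq m-\xi m$. Apply Corollary~\ref{average} to
$G'$, with $\xi m$ in place of $x$. It gives a maximum clique of $G'$ for which the
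costs sum to at most $(r\xi-1)m/3$. Let $K$ be the corresponding list of sample
points. If $z_\ell\in R$, then $f_K^\nu(z_\ell)$ is $\xi$ times the cost of $\ell$
in $G'$. If $z_\ell\notin R$, then $f_K^\nu(z_\ell)=0$, because the clique is
maximum in $G'$. Thus
\[\int f_K^\nu\,d\nu\leq\frac{\xi(r\xi-1)}{3}~.\]
By the choice of the sample, $|f_K^\lambda(z_\ell)-f_K^\nu(z_\ell)|\leq3\eps/2$ for
every $\ell$. Hence
\[\int f_K^\lambda\,d\lambda\leq\int f_K^\lambda\,d\nu+\eps
\leq\frac{\xi(r\xi-1)}{3}+\frac{5\eps}{2}=\frac{x(rx-n)}{3n^2}+O(\eps)~.\]
By~\eqref{anyK}, the theorem holds with $\rho=1/(3(r+2)h^r)$.
\end{proof}

\section{Concluding remarks}

Several questions remain open.

First, when $j\leq r/2$ in~\eqref{jform} is not an integer, our upper and lower
bounds differ by the amount in~\eqref{gap}. Can the numerator $jn^2$ be replaced by
$\lfloor j\rfloor n^2$? This would make the extremal function jump each time there
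is room for another pentagon. The case $j<1$ is Theorem~\ref{AES}.

Second, Theorem~\ref{main} holds at all degrees, but it is never attained below
$(1-\frac{6}{5r})n$, where there is no room for more pentagons. A complete answer in
that range would, for $r=2$, decide the conjecture of Erd\H{o}s (see~\cite{EGS})
that every triangle-free graph has $D_2(G)\leq n^2/25$.

Third, for regular $K_{r+1}$-free graphs of degree at least $(1-\frac{6}{5r})n$,
Theorem~\ref{main} gives
\[D_r(G)\leq\frac45\left(\Big(1-\frac1r\Big)\frac{n^2}{2}-e(G)\right)~,\]
with equality for $P_{r,r/2}(s)$ when $r$ is even. We have not been able to prove
this sharp form of Theorem~\ref{Fur} for all $K_{r+1}$-free graphs. One difficulty
is that, in an irregular graph, the vertices of a random maximum clique need not
have typical degrees.

Finally, the exponent $\rho$ in Theorem~\ref{general} is surely not the best
possible. In view of Allen's theorem, it is natural to ask whether the true error
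term is again a Zarankiewicz function. It would also be interesting to find the
correct main term when $H$ is contained in some $P_{r,j}(s)$.

\end{document}
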